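\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dd}{\mathrm d}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\OS}{\mathrm{OS}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Solomon--Terao algebras: elementary proofs]{Solomon--Terao Algebras: Elementary Proofs for Top Degree, Dimension, and Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a central arrangement in $\C^\ell$, and let $\eta$ be an $\A$-nondegenerate form of degree $d\ge2$. Cai, Chen, Zeng, and Zhang recently showed that the Solomon--Terao algebra $\ST(\A,\eta)$ ends in degree $|\A|+\ell(d-2)$, where it is spanned by the defining polynomial of $\A$ times the Hessian of $\eta$. We give a short proof that uses only deletion--restriction, Cramer's rule, and the Hilbert series of a regular sequence. We also simplify the proofs of their other two theorems, which bound $\dim\ST(\A,\eta)$ from below and characterize tameness through the Solomon--Terao complex.
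\end{abstract}

\maketitle

\section{Introduction}

To express the characteristic polynomial of an arrangement through its logarithmic derivations, Solomon and Terao \cite{ST} used a complex whose differential is contraction with the differential of a polynomial. Abe, Maeno, Murai, and Numata \cite{AMMN} studied the zeroth homology of this complex under the name Solomon--Terao algebra. Examples include the coinvariant algebras of Weyl groups and the cohomology rings of regular nilpotent Hessenberg varieties.

Much of the early theory required the arrangement to be free or tame. Cai, Chen, Zeng, and Zhang \cite{CCZZ} have now proved three theorems that hold for all arrangements. The purpose of this note is to prove them more simply. Our main concern is the first theorem, whose proof occupies Section~\ref{sec:top}.

Fix a central arrangement $\A$ in $\C^\ell$, an integer $d\ge2$, and $\eta\in U_d(\A)$; the notation is explained in Section~\ref{sec:pre}. The top degree of $\ST(\A,\eta)$ and the dimension of its top component were predicted in \cite[Conjecture~5.12]{AMMN}. Abe \cite{Abe} confirmed the prediction for essential tame arrangements, and the general case is the following result.

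\begin{theorem}[{\cite[Theorem~1.1]{CCZZ}}]\label{thm:top}
Put $\tau=|\A|+\ell(d-2)$ and $\eta_{ij}=\partial_i\partial_j\eta$. Then $\ST(\A,\eta)_u=0$ for $u>\tau$, and the class of $Q(\A)\det(\eta_{ij})$ is a basis of $\ST(\A,\eta)_\tau$.
\end{theorem}

This class had earlier been shown to be nonzero when the algebra is a complete intersection, and when $\eta$ is generic \cite[Proposition~3.2 and Theorem~5.13]{AMMN}.

The second theorem concerns the total dimension. If $\A$ is tame and $d=2$, it equals the dimension of the Orlik--Solomon algebra \cite[Theorem~1.8]{AMMN}. In general one has an inequality.

\begin{theorem}\label{thm:dim}
We have $\dim\ST(\A,\eta)\ge(-1)^\ell\chi_\A(1-d)$. For $d=2$ this reads $\dim\ST(\A,\eta)\ge\dim\OS(\A)$.
\end{theorem}

The case $d=2$ is \cite[Theorem~1.2]{CCZZ}, and a remark in that paper sketches the case of higher degree for essential arrangements. A second proof for $d=2$ is announced there; we have not seen it.

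The third theorem concerns the higher homology. It vanishes for tame arrangements \cite[Proposition~2.12]{AMMN}, and the converse is \cite[Theorem~1.3]{CCZZ}. We obtain both implications from one formula.

\begin{theorem}\label{thm:tame}
We have
\[
\max\{p\mid H_p(D^*(\A),\eta)\ne0\}
=\max_{0\le p\le\ell}\bigl(\pd_S D^p(\A)-(\ell-p)\bigr).
\]
In particular, the Solomon--Terao complex is exact in positive degrees precisely when $\A$ is tame.
\end{theorem}

The proof of Theorem~\ref{thm:top} in \cite{CCZZ} starts from Abe's regularity bound for all the modules $D^p(\A)$ \cite{Abe}, which in turn rests on the approximation theorem of Derksen and Sidman \cite{DS}. It then uses a K\"unneth formula for local cohomology and the two spectral sequences of a \v Cech double complex. Our proof needs none of these, and it never involves $D^p(\A)$ for $p\ge2$. For the upper bound, we replace the Solomon--Terao ideal by a subideal with explicit generators. Logarithmic derivations on a hyperplane need not lift to the ambient space, but these generators visibly do, so deletion--restriction applies. For the nonvanishing, Cramer's rule produces a polynomial that multiplies the Solomon--Terao ideal into a monomial ideal, but does not multiply $Q(\A)\det(\eta_{ij})$ into it.

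Both steps have antecedents. Deletion and restriction maps between Solomon--Terao algebras appear in \cite[Section~2]{AMMN}, and they give exact sequences for certain free arrangements in \cite{ACKMR}. Restriction with multiplicities is due to Ziegler \cite{Zie}, and inductions of this shape are standard in zonotopal algebra \cite{AP,HR}. The matrix factorization in our second step is the one used for complete intersections in \cite[Proposition~3.2]{AMMN}; the use of Cramer's rule is what removes that hypothesis.

For Theorem~\ref{thm:dim} we keep the plan of \cite{CCZZ}, which is to compare the algebra with the critical set of a logarithmic potential. We count the critical points by a degeneration in the spirit of Denham, Garrousian, and Schulze \cite{DGS}. This replaces Huh's theorem \cite{Huh}, an Euler characteristic computation, and the reduction to essential arrangements. For Theorem~\ref{thm:tame}, the idea of untwisting a tensor product with a Koszul complex is taken from \cite{CCZZ}. We use the Koszul complex of the variables, which computes projective dimensions directly, and we obtain the untwisting from a change of basis.

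\section{Preliminaries}\label{sec:pre}

\subsection{Arrangements and their characteristic polynomials}

Let $V=\C^\ell$ and $S=\C[V]=\C[x_1,\dots,x_\ell]$; the case $\ell=0$ is allowed in inductions. An \emph{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. Put $Q(\A)=\prod_{H\in\A}\alpha_H$, and let $M(\A)$ be the complement of the hyperplanes. A \emph{flat} is an intersection of members of $\A$, the space $V$ included.

For $H\in\A$, the \emph{deletion} is $\A'=\A\setminus\{H\}$, and the \emph{restriction} is the arrangement $\A''=\{K\cap H\mid K\in\A'\}$ in $H$. The characteristic polynomial is determined by
\begin{equation}\label{eq:chi}
\chi_\varnothing(t)=t^\ell,\qquad \chi_\A(t)=\chi_{\A'}(t)-\chi_{\A''}(t).
\end{equation}
Of the Orlik--Solomon algebra we need only its dimension,
\begin{equation}\label{eq:OS}
\dim\OS(\A)=(-1)^\ell\chi_\A(-1).
\end{equation}
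For these two facts see \cite[Chapters~2 and~3]{OT}.

\subsection{The Solomon--Terao complex and its zeroth homology}

Write $\partial_i=\partial/\partial x_i$ and $\Der S=\bigoplus_iS\partial_i$, graded by the degree of the coefficients. For $v\in V$, let $\partial_v$ be the derivative in the direction $v$. For a linear form $\varphi$ on a free $S$-module, $\iota_\varphi$ denotes contraction with $\varphi$ on the exterior algebra. The modules of \emph{logarithmic $p$-derivations} are
\[
D^p(\A)=\Bigl\{\theta\in\textstyle\bigwedge^p\Der S\Bigm|
\iota_{\dd\alpha_H}\theta\text{ is divisible by }\alpha_H\text{ for all }H\in\A\Bigr\}.
\]
For $0\le p\le\ell$ they are nonzero, graded, and finitely generated. We have $D^0(\A)=S$, and $D^1(\A)$ consists of the $\theta$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\A$.

For $\eta\in S_d$, the \emph{Solomon--Terao complex} is $(D^*(\A),\iota_{\dd\eta})$, with homology $H_p(D^*(\A),\eta)$. The \emph{Solomon--Terao ideal} and \emph{algebra} are
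\[
\fa=\{\theta(\eta)\mid\theta\in D^1(\A)\},\qquad
\ST(\A,\eta)=S/\fa=H_0(D^*(\A),\eta).
\]
We recall Saito's divisibility lemma \cite[Proposition~4.12]{OT}.

\begin{lemma}\label{lem:saito}
If $\theta_1,\dots,\theta_\ell\in D^1(\A)$, then $Q(\A)$ divides $\det(\theta_i(x_j))$.
\end{lemma}

\begin{proof}
A linear change of coordinates rescales the determinant by a nonzero constant. In coordinates with $x_1=\alpha_H$, the first column is divisible by $\alpha_H$. Finally, the forms $\alpha_H$ are pairwise coprime.
\end{proof}

\subsection{Nondegenerate forms and tame arrangements}

Let $d\ge2$. The set $U_d(\A)$ consists of the $\eta\in S_d$ whose restriction to each flat $X$ has no critical point in $X\setminus\{0\}$. Flats of $\A'$ and of $\A''$ are flats of $\A$, so such an $\eta$ satisfies $\eta\in U_d(\A')$ and $\eta|_H\in U_d(\A'')$.

The case $X=V$ says that the forms $\partial_1\eta,\dots,\partial_\ell\eta$, of degree $d-1$, vanish simultaneously only at the origin. They are therefore a regular sequence, and
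\begin{equation}\label{eq:hilb}
\operatorname{Hilb}\bigl(S/(\partial_1\eta,\dots,\partial_\ell\eta);t\bigr)=(1+t+\dots+t^{d-2})^\ell.
\end{equation}
Euler's identity gives
\begin{equation}\label{eq:euler}
\partial_j\eta=\frac1{d-1}\sum_k\eta_{jk}x_k.
\end{equation}
Finally, $\A$ is \emph{tame} if $\pd_SD^p(\A)\le\ell-p$ for $0\le p\le\ell$. From now on $\eta\in U_d(\A)$.

\section{The top degree of the Solomon--Terao algebra}\label{sec:top}

This section proves Theorem~\ref{thm:top} in two steps. Proposition~\ref{prop:upper} bounds the components of degree at least $\tau$, and Proposition~\ref{prop:nonzero} shows that the proposed generator is nonzero.

The induction in the first step needs repeated hyperplanes. Let $B=(\alpha_1,\dots,\alpha_n)$ be a list of nonzero linear forms on $V$, some of which may be proportional. Define a homogeneous ideal of $S$ by
\[
\fb(B)=\bigl(Q_{B,v}\,\partial_v\eta\bigm| v\in V\bigr),
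\qquad\text{where}\quad
Q_{B,v}=\prod_{i:\ \alpha_i(v)\ne0}\alpha_i.
\]
If $B$ lists the forms $\alpha_H$ for $H\in\A$, then $Q_{B,v}\partial_v\in D^1(\A)$. Indeed, this derivation sends $\alpha_H$ to $\alpha_H(v)Q_{B,v}$, which is either zero or divisible by $\alpha_H$. For this list we thus have
\begin{equation}\label{eq:sub}
\fb(B)\subseteq\fa.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $B$ be any list as above, and suppose that $\eta\in U_d(\{\ker\alpha_1,\dots,\ker\alpha_n\})$. Put $\tau_B=n+\ell(d-2)$. Then $S/\fb(B)$ vanishes in degrees greater than $\tau_B$, and has dimension at most one in degree $\tau_B$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $\ell$ at once. If $n=0$, then $\fb(B)=(\partial_1\eta,\dots,\partial_\ell\eta)$, and \eqref{eq:hilb} gives the claim.

Let $n\ge1$ and $H=\ker\alpha_n$. Put $B'=(\alpha_1,\dots,\alpha_{n-1})$. Let $B''$ be the list of the nonzero restrictions to $H$ of the members of $B'$, and form the ideal $\fb(B'')\subseteq\C[H]$ using $\eta|_H$. The induction hypothesis applies to both lists, and
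\[
\tau_{B'}=\tau_B-1,\qquad \tau_{B''}\le n-1+(\ell-1)(d-2)<\tau_B.
\]
The generators have two properties.
\begin{enumerate}
\item For every $v\in V$, the product $Q_{B,v}$ divides $\alpha_nQ_{B',v}$. Hence $\alpha_n\fb(B')\subseteq\fb(B)$.
\item For $v\in H$, the restriction of $Q_{B,v}\partial_v\eta$ to $H$ is $Q_{B'',v}\partial_v(\eta|_H)$. Hence the image of $\fb(B)$ in $\C[H]$ contains $\fb(B'')$.
\end{enumerate}

Let $u\ge\tau_B$ and $f\in S_u$. Since $u>\tau_{B''}$, we have $f|_H\in\fb(B'')$. By (2), $f$ is congruent modulo $\fb(B)$ to an element of $\alpha_nS_{u-1}$. Together with (1), this shows that multiplication by $\alpha_n$ is a well-defined surjection
\[
(S/\fb(B'))_{u-1}\longrightarrow(S/\fb(B))_u.
\]
The claim for $B$ now follows from the claim for $B'$.
\end{proof}

For the second step we need the monomial case of Wiebe's lemma \cite{Wie}. We include the usual argument.

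\begin{lemma}\label{lem:det}
Let $N\ge1$ and $I=(x_1^N,\dots,x_\ell^N)$. If $C=(c_{ij})$ is an $\ell\times\ell$ matrix over $S$ with $\sum_jc_{ij}x_j=x_i^N$ for all $i$, then $\det C\notin I$.
\end{lemma}

\begin{proof}
Replace the $i$-th row of $C$ by $x_i^{N-1}$ times the $i$-th unit vector. This preserves the hypothesis. It changes the determinant by $\det P$, where $P$ has the difference of the old and new rows as its $i$-th row and otherwise agrees with $C$.

Let $x$ be the column of variables. The entries of $Px$ are $0$ and the $x_k^N$ with $k\ne i$. Multiplying by the adjugate of $P$ gives $x_i\det P\in(x_k^N\mid k\ne i)$. Since $x_i$ is a nonzerodivisor modulo this ideal, $\det P\in I$. After treating every row in this way, we find $\det C\equiv(x_1\cdots x_\ell)^{N-1}\not\equiv0\pmod I$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
The polynomial $Q(\A)\det(\eta_{ij})$ does not belong to $\fa$.
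\end{proposition}

\begin{proof}
Put $Q=Q(\A)$, $N=\tau+1$, and $I=(x_1^N,\dots,x_\ell^N)$. By \eqref{eq:sub} and Proposition~\ref{prop:upper}, there are $\theta_1,\dots,\theta_\ell\in D^1(\A)$ with $\theta_i(\eta)=x_i^N$. Let $\Theta=(\theta_i(x_j))$, and use Lemma~\ref{lem:saito} to write $\det\Theta=gQ$ with $g\in S$.

By \eqref{eq:euler}, the matrix $C=\frac1{d-1}\Theta\cdot(\eta_{jk})$ satisfies the hypothesis of Lemma~\ref{lem:det}. Therefore
\begin{equation}\label{eq:notin}
g\,Q\det(\eta_{ij})\notin I.
\end{equation}

Now take any $\theta\in D^1(\A)$. Cramer's rule gives $gQ\,\theta=\sum_i\Delta_i\theta_i$, where $\Delta_i$ is the determinant obtained from $\Theta$ by putting $\theta$ in the place of $\theta_i$. By Lemma~\ref{lem:saito}, each $\Delta_i$ is divisible by $Q$. Cancelling $Q$ and applying both sides to $\eta$, we get
\[
g\,\theta(\eta)=\sum_i\frac{\Delta_i}{Q}\,x_i^N\in I.
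\]
Thus $g\fa\subseteq I$, and \eqref{eq:notin} shows that $Q\det(\eta_{ij})\notin\fa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By \eqref{eq:sub} and Proposition~\ref{prop:upper}, the algebra $\ST(\A,\eta)$ vanishes above degree $\tau$ and has dimension at most one in degree $\tau$. The polynomial $Q(\A)\det(\eta_{ij})$ is homogeneous of degree $\tau$, and its class is nonzero by Proposition~\ref{prop:nonzero}.
\end{proof}

\begin{remark}
The same proof applies to a multiarrangement $(\A,m)$, whose derivations are defined by $\theta(\alpha_H)\in\alpha_H^{m(H)}S$. Let $B$ contain each $\alpha_H$ exactly $m(H)$ times, and replace $Q(\A)$ by $\prod_H\alpha_H^{m(H)}$. Then \eqref{eq:sub} and Lemma~\ref{lem:saito} hold for the same reasons as before. So Theorem~\ref{thm:top} holds for every multiarrangement, with $\sum_Hm(H)$ in place of $|\A|$. The essential tame case is treated in \cite{Abe}.
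\end{remark}

\section{A lower bound for the total dimension}\label{sec:dim}

This section proves Theorem~\ref{thm:dim}. We first bound the size of a critical set from above by $\dim\ST(\A,\eta)$. We then bound it from below, for generic parameters, by deletion--restriction.

For $x\in M(\A)$, $\lambda\in\C^\A$, and $\beta\in V^*$, put
\begin{gather*}
\gamma_\A(x,\lambda)=(\dd\eta)_x-\sum_{H\in\A}\frac{\lambda_H}{\alpha_H(x)}\,\alpha_H\in V^*,\\
Z_\A(\beta,\lambda)=\{x\in M(\A)\mid\gamma_\A(x,\lambda)=\beta\}.
\end{gather*}
Thus $Z_\A(\beta,\lambda)$ is the critical set of $\eta-\beta-\sum_H\lambda_H\log\alpha_H$. It does not depend on the scaling of the forms $\alpha_H$. The next proposition is the comparison of highest-degree terms from \cite[Section~4]{CCZZ}, with the linear term $\beta$ added.

\begin{proposition}\label{prop:crit}
For all $\beta$ and $\lambda$, we have $|Z_\A(\beta,\lambda)|\le\dim\ST(\A,\eta)$.
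\end{proposition}

\begin{proof}
Write $Z=Z_\A(\beta,\lambda)$. A homogeneous element of $\fa$ of degree $u$ equals $\theta(\eta)$ for some $\theta\in D^1(\A)$ of degree $u-d+1$. On $Z$ it agrees with the polynomial $\theta(\beta)+\sum_H\lambda_H\theta(\alpha_H)/\alpha_H$, whose degree is less than $u$.

Let $W$ be a graded vector space complement of $\fa$ in $S$. By induction on the degree, every polynomial agrees on $Z$ with an element of $W$. Every function on a finite subset of $Z$ is given by a polynomial, so $|Z|\le\dim W$.
\end{proof}

We use two standard facts about a morphism $F\colon X\to Y$ of smooth irreducible complex varieties of the same dimension; see \cite[Chapter~3]{Mum}. First, the fibers over a dense Zariski-open subset of $Y$ have a common finite cardinality $\deg F$, which is zero if $F$ is not dominant. Second, $F$ maps every classical neighborhood of an isolated point of $F^{-1}(y)$ onto a neighborhood of $y$. Choosing disjoint neighborhoods of the points of a finite fiber, we see that
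\begin{equation}\label{eq:fiber}
|F^{-1}(y)|\le\deg F\qquad\text{whenever $F^{-1}(y)$ is finite.}
\end{equation}
The sets $Z_\A(\beta,\lambda)$ are the fibers of the morphism
\[
\Gamma_\A\colon M(\A)\times\C^\A\to V^*\times\C^\A,\qquad
(x,\lambda)\mapsto(\gamma_\A(x,\lambda),\lambda).
\]

\begin{proposition}\label{prop:deg}
We have $\deg\Gamma_\A\ge(-1)^\ell\chi_\A(1-d)$.
\end{proposition}

\begin{proof}
If $\A$ is empty, the equations $\partial_i\eta=\beta_i$ have no solution at infinity, and their solutions are simple for generic $\beta$. B\'ezout's theorem then gives $\deg\Gamma_\A=(d-1)^\ell$. By \eqref{eq:chi} and induction on $|\A|$, it remains to prove that
\begin{equation}\label{eq:super}
\deg\Gamma_\A\ge\deg\Gamma_{\A'}+\deg\Gamma_{\A''}
\end{equation}
for $H\in\A$, where $\Gamma_{\A''}$ is formed using $\eta|_H$. Consider
\begin{align*}
F\colon M(\A')\times\C^{\A'}\times\C&\longrightarrow V^*\times\C^{\A'}\times\C,\\
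(x,\lambda',t)&\longmapsto\bigl(\gamma_{\A'}(x,\lambda')-t\alpha_H,\ \lambda',\ t\alpha_H(x)\bigr).
\end{align*}
Where the last coordinate of the target is nonzero, the substitution $\lambda_H=t\alpha_H(x)$ identifies $F$ with $\Gamma_\A$. Hence $\deg F=\deg\Gamma_\A$.

We count the fiber of $F$ over $(\beta,\lambda',0)$ for generic $(\beta,\lambda')$. Its points with $x\notin H$ have $t=0$, and they correspond to $Z_{\A'}(\beta,\lambda')\setminus H$. The image under $\Gamma_{\A'}$ of the hypersurface $\{x\in H\}$ is not dense, so $Z_{\A'}(\beta,\lambda')$ is disjoint from $H$. This gives $\deg\Gamma_{\A'}$ points.

Next let $x\in H\cap M(\A')=M(\A'')$. The equation $\gamma_{\A'}(x,\lambda')-\beta=t\alpha_H$ has a solution $t$, necessarily unique, exactly when its left side vanishes on $H$. This means that
\[
x\in Z_{\A''}(\beta|_H,\lambda''),\qquad\text{where}\quad
\lambda''_X=\sum_{K\in\A',\ K\cap H=X}\lambda'_K.
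\]
The linear map $(\beta,\lambda')\mapsto(\beta|_H,\lambda'')$ is surjective, so this gives $\deg\Gamma_{\A''}$ further points. The fiber is therefore finite, and \eqref{eq:fiber} yields \eqref{eq:super}.
\end{proof}

Theorem~\ref{thm:dim} follows from Proposition~\ref{prop:crit} for generic $(\beta,\lambda)$, Proposition~\ref{prop:deg}, and \eqref{eq:OS}.

\section{Tameness and the higher homology}\label{sec:tame}

This section proves Theorem~\ref{thm:tame}. We tensor the Solomon--Terao complex with a Koszul complex, and compute the highest nonzero homology of the result in two ways.

Let $K=\bigwedge S^\ell$ be the Koszul complex of $x_1,\dots,x_\ell$, which is a free resolution of $\C=S/(x_1,\dots,x_\ell)$. Write $(D^*(\A),0)$ for the modules $D^p(\A)$ with the zero differential. The following is a variant of the chain isomorphism in \cite[Section~5]{CCZZ}.

\begin{proposition}\label{prop:shear}
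The total complexes of $K\otimes_S(D^*(\A),\iota_{\dd\eta})$ and of $K\otimes_S(D^*(\A),0)$ are isomorphic.
\end{proposition}

\begin{proof}
Let $E=S^\ell\oplus\Der S$, with basis $e_1,\dots,e_\ell,\partial_1,\dots,\partial_\ell$. Extend $\dd\eta$ and the $\dd\alpha_H$ to linear forms on $E$ that vanish on the $e_i$. Define a further linear form $\xi$ by $\xi(e_i)=x_i$ and $\xi(\partial_j)=0$. Under the identification $\bigwedge E=K\otimes_S\bigwedge\Der S$, both total complexes have the underlying module
\[
T=\bigl\{w\in\textstyle\bigwedge E\bigm|\iota_{\dd\alpha_H}w\text{ is divisible by }\alpha_H\text{ for all }H\in\A\bigr\}.
\]
Their differentials are $\iota_{\xi+\dd\eta}$ and $\iota_\xi$, respectively.

Define an automorphism $\sigma$ of $E$ by
\[
\sigma(e_i)=e_i,\qquad \sigma(\partial_j)=\partial_j+\frac1{d-1}\sum_k\eta_{jk}e_k,
\]
and extend it to an algebra automorphism of $\bigwedge E$. For every linear form $\varphi$ on $E$ we have $\iota_\varphi\,\sigma=\sigma\,\iota_{\varphi\circ\sigma}$. Since $\dd\alpha_H\circ\sigma=\dd\alpha_H$, it follows that $\sigma(T)=T$. By \eqref{eq:euler} we have $\xi\circ\sigma=\xi+\dd\eta$, and so $\iota_\xi\,\sigma=\sigma\,\iota_{\xi+\dd\eta}$.
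\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
The homology of $K\otimes_S(D^*(\A),0)$ in degree $m$ is $\bigoplus_p\Tor^S_{m-p}(\C,D^p(\A))$. Computing with minimal graded free resolutions, we see that its highest nonzero degree is $\max_p\,(p+\pd_SD^p(\A))$.

Now write $H_p=H_p(D^*(\A),\eta)$. Since $H_0\ne0$, there is a largest $s$ with $H_s\ne0$. For $\theta\in D^1(\A)$ and $w\in D^p(\A)$ we have $\theta\wedge w\in D^{p+1}(\A)$, and
\[
\iota_{\dd\eta}(\theta\wedge w)+\theta\wedge\iota_{\dd\eta}w=\theta(\eta)\,w.
\]
Thus $\fa$ annihilates $H_s$. By Theorem~\ref{thm:top}, the module $H_s$ has finite length and the variables act nilpotently on it. Hence it has a nonzero element killed by all the variables.

Tensoring with $K$ amounts to taking, in turn, the mapping cones of multiplication by $x_1,\dots,x_\ell$. The long exact sequence of a cone shows, by induction on $k$, that after $k$ steps the homology vanishes above degree $s+k$, and in degree $s+k$ it is
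\[
\{h\in H_s\mid x_1h=\dots=x_kh=0\}.
\]
So the highest nonzero homology of $K\otimes_S(D^*(\A),\iota_{\dd\eta})$ lies in degree $s+\ell$.

Proposition~\ref{prop:shear} now gives $s+\ell=\max_p\,(p+\pd_SD^p(\A))$, which is the stated formula. Since $s\ge0$, it shows that $s=0$ exactly when $\A$ is tame.
\end{proof}

\end{document}
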